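# A Deterministic Constant-Competitive Mechanism for Online Selfish Load Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive online and must be assigned to related machines. Machine speeds and job sizes are private. Wang, Xu and Zhang gave a randomized mechanism that is truthful in expectation for both sides. Its competitive ratio on $m$ machines is $O(\log m)$ for makespan and $\tilde O(m^{\frac1q(1-\frac1q)})$ for the $\ell_q$ norm. We give a *deterministic* mechanism that is truthful for both sides and has a *constant* competitive ratio. The same constant works for makespan and for every $\ell_q$ norm.

## 1. Introduction

### Model

We use the model of Wang, Xu and Zhang [9]. There are $m\ge2$ machines, which report speeds $s_i>0$ at the start. Jobs $1,\dots,n$ then arrive one at a time and report sizes $p_j>0$. Each job is immediately and irrevocably assigned to one machine and charged a fee. At the end, the machines are paid.

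The *work* $W_i$ of machine $i$ is the total size of its jobs. The objective is the $\ell_q$ norm of $(W_i/s_i)_{i\le m}$, and $q=\infty$ is the makespan. We write $\mathrm{OPT}$ for the offline optimum.

A machine's utility is its payment minus its work divided by its true speed. A job's cost is its fee plus its completion time, where each machine processes its jobs in arrival order. A mechanism is *two-sided truthful* if both of the following hold.

- No machine gains by misreporting, whatever the other speeds and the job sequence are, even if it knows the entire sequence.
- No job gains by misreporting, whatever the speeds and the current schedule are.

### Previous results

The best previous bounds that we know of are those of [9]. Their mechanisms are randomized and two-sided truthful in expectation. No better ratios were known even when only the machines are selfish.

For deterministic mechanisms and general $m$, only the trivial bound was known, obtained by giving every job to the fastest machine. Nontrivial deterministic mechanisms were known for two machines [4, 8] and for unit jobs [8].

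| Objective | Previous, deterministic | Previous, randomized [9] | This paper, deterministic |
|---|---|---|---|
| Makespan | $m$ | $O(\log m)$ | $O(1)$ |
| $\ell_q$ norm | $m^{1-1/q}$ | $O\big(m^{\frac1q(1-\frac1q)}(\log m)^{1+1/q^2}\big)$ | $O(1)$ |

Constant ratios were known when speeds are public. Aspnes et al. [3] obtained one for makespan, and Im, Kell, Panigrahi and Shadloo [7] for $\ell_q$ norms. Feldman, Fiat and Roytman [6] obtained one for makespan with selfish jobs. For makespan without incentives, Chen and Xiao [5] recently proved an upper bound of about $4.857$ and a lower bound of $e$.

### The new result

**Theorem 1.** *For every $q\in[1,\infty]$ there is a deterministic, two-sided truthful online mechanism whose schedule satisfies, after every arrival,*
$$\big\|(W_i/s_i)_{i\le m}\big\|_q\le 2^{25}\cdot \mathrm{OPT}.$$
*Truthful machines have nonnegative utility, and the fees are nonnegative posted prices. The mechanism runs in polynomial time.*

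Running time counts arithmetic operations, including taking a power and rounding.

Wang, Xu and Zhang ask whether a constant ratio is possible with machine-side or two-sided truthfulness, and whether $O(\log m)$ is possible for $\ell_q$ norms. Theorem 1 answers both questions affirmatively, without randomization. They also ask whether combining the online and truthfulness requirements gives stronger lower bounds. Theorem 1 shows that no such bound can grow with $m$. Our constant is large, and we have not optimized it.

### Approach

Machine-side truthfulness requires that a machine's work never decrease when it reports a higher speed [2]. In [9] this is proved job by job for a fractional allocation. In a deterministic schedule, changing one speed can change most later decisions, so we compare only totals.

We bound a machine's work from above by a constant times the value of a *certificate*, which is a set of jobs. We also show that every certificate forces the machine to receive a constant fraction of its value, up to an additive error that we control. Speeds are rounded on a scale with a large base $B$. When a machine moves up one step, its old certificate stays valid and its value grows by a factor of order $B$. This gain outweighs the constants lost in the two bounds.

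The fastest machine may already have almost all the work, so it cannot always gain a large factor. We handle it by reserving for it a set of jobs that grows with its speed.

Several ingredients come from earlier work:

- Rounding speeds and inflating the fastest one appear in the offline mechanism of Andelman, Azar and Sorani [1].
- The weights $s_i^{q/(q-1)}$ and groups of geometrically growing weight follow [7].
- Computing thresholds only from earlier jobs is the "allocate-before-doubling" principle of [9].
- The payments and prices follow [2] and [6].

All proofs below are self-contained.

For $q=1$, give every job to the fastest machine, charge no fees, and pay that machine its work divided by the second-highest speed. This is an optimal schedule and a second-price auction. From now on, $q>1$.

## 2. The allocation rule

Put $B=1024$ and $\gamma=q/(q-1)$, with $\gamma=1$ for makespan. For a set $S$ of jobs, write $p(S)=\sum_{j\in S}p_j$.

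### Weights and classes

The *leader* is the machine with the highest reported speed, with ties broken by index. All other machines are *ordinary*. Let $u_i$ be the largest integer power of $B$ that is at most $s_i^\gamma$. An ordinary machine has *weight* $w_i=u_i$. The leader has weight $w_i=Bu_i$.

The rule depends on the speeds only through the *configuration*, meaning the vector $u$ together with the identity of the leader. It is defined for every configuration in which the leader has maximum $u_i$.

Machines of equal weight form a *class*. Number the classes $0,\dots,K$, with weights $v_0>v_1>\dots>v_K$. Class $0$ consists of the leader alone, and $v_{k-1}\ge Bv_k$. Let $\sigma_k$ be the total weight of the machines in classes $0,\dots,k$.

For an integer $t\ge1$, let $D(t)$ be the total weight of the $\min\{t,m\}$ heaviest machines. Set $D(0)=v_0$, and put
$$D_k(t)=\max\{D(t),\sigma_k\}.$$
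Then $D_0=D\ge v_0$, and
$$D(t)\le\sigma_{k-1}+tv_k\qquad(k\ge1).\tag{1}$$

### Groups and thresholds

Put $b_0=0$. Let $b_{g+1}$ be the least $k$ with $\sigma_k\ge2\sigma_{b_g}$, as long as such a $k$ exists. Let $b_G$ be the last index obtained, and set $b_{G+1}=K+1$. For $0\le g\le G$, write $M_g=\sigma_{b_g}$. Then
$$M_{g}\ge2M_{g-1}\quad(1\le g\le G),\qquad \sigma_k<2M_g\quad(k<b_{g+1}).\tag{2}$$

*Group* $0$ is the leader. For $1\le g\le G$, group $g$ consists of classes $b_{g-1}+1,\dots,b_g$, and its total weight is at least $M_g/2$. Classes after $b_G$ belong to no group.

If $G=0$, put $h=\infty$. Otherwise put $h=v_0/v_{b_1}$. We will use the following description:
$$v_{b_1}\text{ is the largest }v\text{ such that the ordinary machines of weight}\ge v\text{ have total weight}\ge v_0.\tag{3}$$
There is no such $v$ exactly when $h=\infty$. Define
$$\tau_0=h,\qquad \tau_k=h+\sigma_{k-1}/v_k\quad(1\le k\le K),$$
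$$\theta_0=0,\qquad\theta_g=\tau_{b_g}\quad(1\le g\le G),\qquad\theta_{G+1}=\infty .$$
If $h$ is finite, then $h\ge B$ and $\tau_0<\tau_1<\dots<\tau_K$ are integers. In that case (2) also gives
$$h<\theta_1<3h.\tag{4}$$

### Multiplicities

The *type* of job $j$ is the least integer power of two that is at least $p_j$. A job of type $x$ thus has size in $(x/2,x]$. The *multiplicity* of job $j$ is
$$r_j=\max_{x\,\ge\,\mathrm{type}(j)}\ \#\{j'<j:\ \mathrm{type}(j')=x\}.$$
Given the earlier jobs, $r_j$ is a nonincreasing function of $p_j$. Let
$$J(a)=\{j:r_j\ge a\},$$
with $J(\infty)=\emptyset$. **The sets $J(a)$ do not depend on the speeds.**

The *home* of job $j$ is the group $g$ with $\theta_g\le r_j<\theta_{g+1}$. Define
$$E_0=J(3h),\quad\varepsilon_0=\tfrac18,\qquad\qquad E_k=J(\tau_k),\quad\varepsilon_k=1\quad(k\ge1),$$
and
$$\lambda_k(j)=\max\left\{\frac{p(S)}{D_k(|S|)}:\ S\subseteq E_k\cap\{1,\dots,j\}\right\}.$$
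The sets $S$ in this maximum are the certificates. The maximum is nondecreasing in $j$. It can be computed by sorting the jobs by size.

### The rule

Each machine keeps a *fill account* $F_i$ and a *home account* $R_i$. Both start at zero, and $W_i=F_i+R_i$.

When job $j$ arrives, a machine $i$ of class $k$ is *hungry* if
$$F_i<\varepsilon_kv_k\lambda_k(j-1).$$
It is *open for $j$* if it is hungry and $r_j\ge\tau_k$.

> **Fill step.** If some machine is open for $j$, assign $j$ to the open machine minimizing $(F_i+p_j)/w_i$, and add $p_j$ to $F_i$.
>
> **Home step.** Otherwise, assign $j$ to the machine in its home group minimizing $R_i/w_i$, and add $p_j$ to $R_i$.
>
> Ties are broken by machine index.

Every job outside $J(h)$ goes to the leader by a home step. In particular, the leader receives all jobs if $h=\infty$.

## 3. Upper and lower bounds on work

Fix a configuration and a job sequence. Unless stated otherwise, $F_i,R_i,W_i$ denote final values. Write
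$$\lambda_k=\lambda_k(n),\qquad \Lambda=\max_S\frac{p(S)}{D(|S|)},\qquad A_g=J(\theta_g)\setminus J(\theta_{g+1}),\qquad H_g=\frac{p(A_g)}{M_g}.$$
The maximum defining $\Lambda$ is over all sets of jobs, so $\lambda_k\le\Lambda$. The set $A_g$ consists of the jobs with home $g$.

For an integer $a\ge1$, let $y(a)$ be the largest type that occurs at least $a$ times in the sequence. Put $y(a)=0$ if there is none.

**Lemma 2.** *Let $a\ge1$ and $0\le a'\le a$ be integers.*

*(a) Every job in $J(a)$ has type at most $y(a)$.*

*(b) At most $a$ jobs of each type lie outside $J(a)$.*

*(c) If $y(a)>0$, then $J(a')\setminus J(a)$ contains at least $a-a'$ jobs of type $y(a)$. Hence, in all cases, $p\big(J(a')\setminus J(a)\big)\ge(a-a')\,y(a)/2$.*

*Proof.* Part (a) is immediate from the definitions. For (b), every job after the first $a$ of its type has multiplicity at least $a$.

For (c), take the $t$-th job of type $y(a)$, where $a'<t\le a$. It is preceded by $t-1$ jobs of its own type, and every larger type occurs fewer than $a$ times. Its multiplicity therefore lies in $[a',a)$. ∎

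**Lemma 3.** *For each $0\le g\le G$ there is a set $S_g\subseteq A_g$ with $p(A_g)\le4p(S_g)$ and $D(|S_g|)\le5M_g$.*

*Proof.* For $g=G$, take $S_G=A_G$. All machines together weigh less than $2M_G$, by (2).

For $g<G$, let $a=\theta_{g+1}$ and $k=b_{g+1}$. Let $S_g$ consist of the $a$ largest jobs of $A_g$, or all of them if there are fewer. By (1), (2) and $hv_k\le v_0$,
$$D(|S_g|)\le\sigma_{k-1}+av_k=2\sigma_{k-1}+hv_k\le5M_g.$$

Suppose $S_g\neq A_g$. Let the smallest job in $S_g$ have size $\mu$ and type $x$. Then $p(S_g)\ge a\mu$ and $x<2\mu$. By Lemma 2(b), $A_g$ has at most $a$ jobs of each type. The omitted jobs of type $x$ have total size at most $a\mu$. The omitted jobs of smaller types have total size at most $a(x/2+x/4+\cdots)<2a\mu$. Thus $p(A_g)\le4p(S_g)$. ∎

Let $x_i$ be the size of the largest job on machine $i$, or $0$ if there is none.

**Lemma 4 (upper bounds).**

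*(a) An ordinary machine $i$ of class $k$ receives only jobs of $E_k$, and $W_i\le41v_k\lambda_k+2x_i$.*

*(b) An ordinary machine $i$ has $W_i\le49w_i\Lambda$.*

*(c) The leader has work at most $22v_0\Lambda$.*

*Proof.* (a) The fill jobs of $i$ lie in $J(\tau_k)=E_k$. The machine was hungry when it received the last of them, so $F_i\le v_k\lambda_k+x_i$.

If $i$ belongs to no group, then $R_i=0$. Otherwise let $g\ge1$ be its group. Since $k\le b_g$, we have $A_g\subseteq E_k$ and $\sigma_k\le M_g$. Lemma 3 gives
$$\lambda_k\ge \frac{p(S_g)}{5M_g}\ge \frac{H_g}{20}.$$
Just before $i$ received its last home job, $R_i/w_i$ was the minimum in its group. It was therefore at most $p(A_g)/(M_g/2)=2H_g$. Hence $R_i\le40v_k\lambda_k+x_i$.

(b) Assume $W_i>0$, and let $k$ be the class of $i$. Put $y=y(\tau_k)$ and $N=\sigma_{k-1}/v_k$. By (a) and Lemma 2(a), $0<x_i\le y$. There are at least $\tau_k\ge N$ jobs of type $y$, and $D(N)\le2Nv_k$ by (1). Hence $\Lambda\ge y/(4v_k)$. So $x_i\le4v_k\Lambda$, and the claim follows from (a).

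(c) By Lemma 3, the leader's home account is at most $p(A_0)\le4\Lambda D(|S_0|)\le20v_0\Lambda$. Every job has size at most $D(1)\Lambda=v_0\Lambda$. So its fill account is at most $v_0\Lambda/8+v_0\Lambda$. ∎

The next lemma shows that every certificate forces work, however the other jobs are interleaved with it.

**Lemma 5 (lower bound).** *Let $i$ be a machine of class $k\ge0$. Let $S\subseteq E_k$ consist of jobs of size at most $y$, where $y\ge0$. Then*
$$\frac{v_k\,p(S)}{D_k(|S|)}\le\Big(1+\frac1{\varepsilon_k}\Big)F_i+2y .$$

*Proof.* Put $\Delta=D_k(|S|)\ge v_k$. Let $T$ be the set of jobs of $S$ at whose arrival $i$ was not hungry.

Suppose $T$ is nonempty, and let $j$ be its last job. The set $T\setminus\{j\}$ is a candidate in the definition of $\lambda_k(j-1)$. Hence
$$F_i\ge\varepsilon_kv_k\lambda_k(j-1)\ge\varepsilon_kv_k\,\frac{p(T)-y}{\Delta}.$$
It follows that $v_kp(T)/\Delta\le F_i/\varepsilon_k+y$. This also holds if $T$ is empty.

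Machine $i$ was open for every job of $S\setminus T$, because $E_k\subseteq J(\tau_k)$. Each such job was therefore assigned by a fill step. If it went to machine $i'$, then the fill account of $i'$ just afterwards was at most $w_{i'}(F_i+y)/v_k$, by the greedy choice. Applied to the last job of $S\setminus T$ on $i'$, this bounds the total size of all jobs of $S\setminus T$ on $i'$.

These jobs use at most $|S|$ machines, whose total weight is at most $\Delta$. Hence $v_kp(S\setminus T)/\Delta\le F_i+y$. Adding the two bounds proves the lemma. ∎

**Lemma 6 (lower bound for the leader).** *Suppose $h<\infty$, and let $0\le a\le h/4$ be an integer. Let $L$ be the total size of the leader's jobs that lie in $J(a)$, and let $Y=J(a)\setminus J(h)$. Then*
$$p(Y)\le L,\qquad h\,y(h)\le3L,\qquad \frac{v_0\,p(S)}{D(|S|)}\le18L\quad\text{for all }S\subseteq J(a).$$

*Proof.* Put $y=y(h)$, and let $F$ be the leader's fill account. All of $Y$ goes to the leader by home steps, and all fill jobs lie in $J(h)\subseteq J(a)$. So $L\ge p(Y)+F$. Lemma 2(c) gives $p(Y)\ge\frac38hy$. This proves the first two claims.

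For the third, split $S$ into its parts in $Y$, in $J(h)\setminus J(3h)$, and in $E_0=J(3h)$. By Lemma 2(a,b), the middle part has total size at most $3h(y+y/2+\cdots)=6hy$. Apply Lemma 5 to the last part, and use $v_0\le D(|S|)$ for the first two. This gives
$$\frac{v_0\,p(S)}{D(|S|)}\le p(Y)+6hy+9F+2y .$$
Since $h\ge B$, we have $(6h+2)y\le\frac83(6+2/B)\,p(Y)\le17p(Y)$. The right side is therefore at most $18L$. ∎

## 4. Monotonicity

**Proposition 7.** *Fix the job sequence and the other machines' reports. The work of machine $i$ is nondecreasing in its reported speed.*

*Proof.* Let $U=\max_{i'\ne i}u_{i'}$. When $i$ raises its report, the change of configuration is a finite sequence of moves of three kinds:

1. Machine $i$ stays ordinary, and $u_i$ is multiplied by $B$, staying at most $U$.
2. Machine $i$ has $u_i=U$ and becomes the leader, with $u$ unchanged.
3. Machine $i$ stays the leader, and $u_i$ is multiplied by $B$.

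We show that no move decreases $W_i$. Primes denote quantities after the move.

**Move 1.** We may assume $W_i>0$, so $h<\infty$. Let $i$ have class $k$ and weight $w$ before the move, and class $k'$ and weight $Bw$ after it. The leader's weight is unchanged, and $Bw\le v_0/B$. Put
$$N=\sigma_{k-1}/w,\qquad y=y(\tau_k)=y(h+N).$$
The integer $N$ is a multiple of $B$. By Lemmas 4(a) and 2(a), $0<x_i\le y$.

By (3), $h'\le h$. The machines that were heavier than $w$ all have weight at least $Bw$. Therefore
$$\sigma'_{k'-1}\le\sigma_{k-1}=Nw,\qquad\sigma'_{k'}=Nw+Bw .$$
It follows that $\tau'_{k'}\le h+N/B$, and so
$$E_k\subseteq J(h+N/2)\subseteq E'_{k'} .$$
We apply Lemma 5 to two sets in the new run.

First take a set $S\subseteq E_k$ attaining $\lambda_k$. Its jobs have size at most $y$. Also,
$$D'_{k'}(|S|)\le D_k(|S|)+Bw\le2D_k(|S|).$$
Lemma 5 gives
$$Bw\lambda_k/2\le2F_i'+2y.\tag{5}$$

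Next take a set $S$ of $N/2$ jobs of type $y$ in $J(h+N/2)$, which exists by Lemma 2(c). Then $p(S)\ge Ny/4$. In the new configuration, machines outside classes $0,\dots,k'$ have weight at most $w$. Since $Bw\le v_0/B\le Nw/2$,
$$D'_{k'}(N/2)\le\sigma'_{k'}+Nw/2\le2Nw .$$
Lemma 5 gives
$$By/8\le2F_i'+2y.\tag{6}$$

By (6), $y\le F'_i$. Combining Lemma 4(a), (5) and (6),
$$W_i\le41w\lambda_k+2y\le\frac{164+32}{B}\,(F_i'+y)\le\frac{392}{B}F_i'\le W_i'.$$

**Move 2.** Machine $i$ exchanges its weight $U$ for the old leader's weight $BU$. The multiset of weights is unchanged, and hence so are $D$, $h$ and $\Lambda$. If $h=\infty$, then $W_i=0$. Otherwise, Lemma 4(b) and Lemma 6 with $a=0$ give
$$W_i\le49U\Lambda\le\frac{BU\Lambda}{18}\le W_i',$$
because $49\cdot18=882\le B$.

**Move 3.** Here $v_0'=Bv_0$. If the leader keeps all of its old jobs, we are done. Otherwise, consider the last job that it receives in the old run but not in the new run. Later jobs can only favor the new run. Since the rule is online, we may truncate the sequence and assume that this job is job $n$.

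Jobs outside $J(h')$ go to the leader in the new run. So $h'<\infty$ and $n\in J(h')$. Thus $p_n\le y$, where $y=y(h')$. By (3), $h$ is finite and $h'\ge Bh$.

In particular, the new run gives the leader every job outside $J(3h)$. Let $L$ and $L'$ be the leader's work from $J(3h)$ in the old and new runs. It suffices to prove $L\le L'$.

By (4), no job in $J(3h)$ has home $0$ in the old run. Such jobs, including job $n$, reach the leader only by fill steps. The leader was hungry when job $n$ arrived, so
$$L\le v_0\lambda_0/8+y.\tag{7}$$

Choose $S\subseteq J(3h)$ with $\lambda_0=p(S)/D(|S|)$. Apply Lemma 6 to the new run with $a=3h\le h'/4$ and $Y=J(3h)\setminus J(h')$. It gives $p(Y)\le L'$ and $h'y\le3L'$. In particular, $y\le L'/2$. We claim that $v_0\lambda_0\le4L'$.

*Case $|S|\le h'$.* The jobs of $S\setminus Y$ lie in $J(h')$, so they have size at most $y$. Therefore
$$v_0\lambda_0\le p(S)\le p(Y)+h'y\le4L'.$$

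*Case $|S|>h'$.* Put $v=v_0'/h'$. By (3), the ordinary machines of weight at least $v$ have total weight at least $v_0'$. If there are more than $h'$ of them, then any $h'$ of them already weigh at least $h'v=v_0'$. Either way, $D(|S|)\ge v_0'$. Hence $D'(|S|)\le D(|S|)+v_0'\le2D(|S|)$. The last claim of Lemma 6 now gives
$$v_0\lambda_0\le\frac2B\cdot\frac{v_0'\,p(S)}{D'(|S|)}\le\frac{36}BL'\le4L'.$$

In both cases, (7) yields $L\le L'/2+L'/2=L'$. ∎

**Proposition 8.** *Fix the speeds and the earlier jobs. Suppose the next job goes to machine $i$ if it reports $p$, and to machine $i'$ if it reports $p'>p$. Then either $i'=i$, or $i'$ has a strictly smaller class index than $i$. In particular, $s_{i'}\ge s_i$.*

*Proof.* The accounts and the set of hungry machines do not depend on the report. The two multiplicities satisfy $r'\le r$, so every machine open for $p'$ is open for $p$. Let $k,k'$ be the classes of $i,i'$. There are three cases.

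*Report $p$ leads to a home step.* Then so does $p'$. If the home group is the same, the same machine is chosen. Otherwise the home of $p'$ is an earlier group, and $k'<k$.

*Report $p$ leads to a fill step, and $p'$ to a home step.* Machine $i$ is hungry but not open for $p'$, so $r'<\tau_k$. Let $g$ be the home of $p'$. If $g=0$, then $i'$ is the leader and the claim holds. Otherwise $\tau_{b_g}\le r'<\tau_k$, so $k'\le b_g<k$.

*Both reports lead to fill steps.* Suppose $i'\ne i$ and $k'\ge k$. Then $r\ge r'\ge\tau_{k'}\ge\tau_k$, so both machines are open for both reports. Since $w_{i'}\le w_i$, the difference
$$\frac{F_{i'}+z}{w_{i'}}-\frac{F_i+z}{w_i},$$
formed with the current accounts, is nondecreasing in $z$. Machine $i$ beats $i'$ at $z=p$, and ties are broken in a fixed order. So $i$ also beats $i'$ at $z=p'$, a contradiction.

Finally, a strictly smaller class index implies a speed at least as high. This holds because rounding is monotone and the leader has the highest unrounded speed. ∎

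## 5. The competitive ratio

Put $Z=B\cdot\mathrm{OPT}$. Every machine satisfies $s_i^\gamma\le Bw_i$. Ordinary machines satisfy $w_i\le s_i^\gamma$, and the leader satisfies $w_i\le Bs_i^\gamma$.

### Makespan

An optimal schedule places any set $S$ of jobs on at most $|S|$ machines, whose total speed is at most $B\,D(|S|)$. Hence $\Lambda\le Z$.

By Lemma 4, ordinary machines finish by time $49Z$. The leader finishes by time $22BZ=22B^2\,\mathrm{OPT}$. Both bounds are below $2^{25}\,\mathrm{OPT}$.

### The $\ell_q$ norm for $1<q<\infty$

**Lemma 9.** *For every family $\mathcal T$ of pairwise disjoint sets of jobs,*
$$\sum_{T\in\mathcal T}\frac{p(T)^q}{D(|T|)^{q-1}}\le Z^q .$$

*Proof.* Let $a_i(T)$ be the work from $T$ on machine $i$ in a fixed optimal schedule. At most $|T|$ of these numbers are nonzero. Hölder's inequality therefore gives
$$p(T)^q\le\big(B\,D(|T|)\big)^{q-1}\sum_i\big(a_i(T)/s_i\big)^q .$$
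Divide by $D(|T|)^{q-1}$, sum over $T$, and use $\sum_Ta_i(T)^q\le\big(\sum_Ta_i(T)\big)^q$. The resulting bound is $B^{q-1}\mathrm{OPT}^q\le Z^q$. ∎

Applied to a single set attaining $\Lambda$, Lemma 9 gives $v_0\Lambda^q\le Z^q$. The leader's speed is at least $(v_0/B)^{1-1/q}$. By Lemma 4(c), its completion time is at most
$$22B\,v_0^{1/q}\Lambda\le22BZ.\tag{8}$$

For an ordinary machine $i$, let $k(i)$ be its class, and note that $s_i^q\ge w_i^{q-1}$. By Lemma 4(a) and the triangle inequality, the ordinary machines' completion times have $\ell_q$ norm at most $41X_1+2X_2$, where
$$X_1^q=\sum_{i\text{ ordinary}}w_i\lambda_{k(i)}^q,\qquad X_2^q=\sum_{i\text{ ordinary}}\frac{x_i^q}{w_i^{q-1}} .$$

**Lemma 10.** $X_1\le120Z$.

*Proof.* Let $k\ge1$, and choose $g$ with $b_g\le k<b_{g+1}$. Put $H^*=\max_{g\le f\le G}H_f$. We first show that $\lambda_k\le6H^*$.

Take $S\subseteq E_k$, and note that $E_k\subseteq A_g\cup\dots\cup A_G$. Put $\Delta=D_k(|S|)\ge M_g$. Let $f\ge g$ be the largest index with $M_f\le\Delta$. By (2), the jobs of $S$ in $A_g\cup\dots\cup A_f$ have total size at most
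$$H^*(M_g+\dots+M_f)\le2H^*\Delta .$$
If $f=G$, this covers all of $S$.

Otherwise put $v=v_{b_{f+1}}$ and $y=y(\theta_{f+1})$. The remaining jobs of $S$ lie in $J(\theta_{f+1})$, so they have size at most $y$. Since $D(|S|)\le\Delta<M_{f+1}$, classes $0,\dots,b_{f+1}$ contain more than $|S|$ machines. Each of these has weight at least $v$, so $|S|\,v\le\Delta$.

We also have $\theta_{f+1}-\theta_f\ge M_f/(2v)$. For $f=0$, this follows from $\theta_1\ge v_0/v$. For $f\ge1$,
$$\theta_{f+1}-\theta_f=\frac{\sigma_{b_{f+1}-1}}{v}-\frac{\sigma_{b_f-1}}{v_{b_f}}\ge\frac{M_f}{v}-\frac{M_f}{Bv}.$$
Lemma 2(c) now gives $p(A_f)\ge M_fy/(4v)$, that is, $y\le4vH_f$. The remaining jobs thus have total size at most $|S|y\le4H^*\Delta$. This proves $\lambda_k\le6H^*$.

By (2), the classes $k$ with $b_g\le k<b_{g+1}$ have total weight less than $2M_g$. Therefore
$$X_1^q\le\sum_g2M_g\,6^q\sum_{f\ge g}H_f^q\le4\cdot6^q\sum_fM_fH_f^q .$$
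The sets $S_f$ of Lemma 3 are disjoint and satisfy
$$M_fH_f^q\le4^q\,5^{q-1}\frac{p(S_f)^q}{D(|S_f|)^{q-1}}.$$
Lemma 9 gives $X_1^q\le\frac45(120Z)^q$. ∎

**Lemma 11.** $X_2\le4Z$.

*Proof.* Let $T_x$ be the set of jobs of type $x$, and let $n_x=|T_x|$. For each type $x$ that occurs, choose a type $\varphi(x)\ge x$ that maximizes $n_z$ over $z\ge x$.

Suppose job $j$ has type $x$ and is assigned to an ordinary machine of class $k$. Put $z=\varphi(x)$. By Lemma 4(a),
$$n_z\ge r_j\ge\tau_k\ge\sigma_{k-1}/v_k .$$
So (1) gives $D(n_z)\le2n_zv_k$, and hence
$$\frac{p_j^q}{v_k^{q-1}}\le x^q\Big(\frac{2n_z}{D(n_z)}\Big)^{q-1}.$$
Sum this over all jobs on ordinary machines, grouping them by $z$. We have $n_x\le n_{\varphi(x)}$, and the sum of $x^q$ over powers of two $x\le z$ is at most $2z^q$. Thus
$$X_2^q\le2^q\sum_z\frac{(n_zz)^q}{D(n_z)^{q-1}}\le4^q\sum_z\frac{p(T_z)^q}{D(|T_z|)^{q-1}}\le(4Z)^q,$$
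where the last step is Lemma 9. ∎

By (8) and Lemmas 10 and 11, the objective is at most
$$(22B+41\cdot120+2\cdot4)\,Z=27456\cdot1024\cdot\mathrm{OPT}<2^{25}\,\mathrm{OPT}.$$
The rule does not use $n$, so all these bounds hold after every arrival.

## 6. Payments and prices

### Machines

Fix the jobs and the other machines' reports. Let $W(c)$ be the work of machine $i$ when it reports speed $1/c$. By Proposition 7, $W$ is nonincreasing. Following Archer and Tardos [2], pay the machine
$$P(c)=c\,W(c)+\int_c^\infty W(z)\,dz .$$

The integral is finite. Indeed, if $i$ is ordinary and $w_i\le v_0/n$, then its threshold $\tau_k$ exceeds $n$, so it receives nothing. At the other extreme, if $i$ is the leader and outweighs all other machines together, it receives every job. Only $O(\log(mn))$ configurations lie between these extremes. So the payment can be computed with that many runs of the rule.

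Suppose the true speed is $1/c^*$. Truthful reporting gives utility $\int_{c^*}^\infty W(z)\,dz\ge0$. Reporting $1/c$ instead lowers the utility by
$$\int_{c^*}^{c}\big(W(z)-W(c)\big)\,dz .$$
Since $W$ is nonincreasing, this is nonnegative both for $c>c^*$ and for $c<c^*$.

### Jobs

Fix the history before a job arrives. By Proposition 8, as the reported size increases, the job is assigned to distinct machines $i_1,\dots,i_d$ on consecutive intervals, and $s_{i_1}\le\dots\le s_{i_d}$.

Let $\xi_1\le\dots\le\xi_{d-1}$ be the boundaries of these intervals. Each boundary is either the type of an earlier job or a crossing point of two of the lines $z\mapsto(F_i+z)/w_i$. So the boundaries can be computed in polynomial time.

Let $C_i$ be the current completion time of machine $i$. Define
$$\pi_1=\max_iC_i,\qquad \pi_{a+1}=\pi_a+\xi_a\Big(\frac1{s_{i_a}}-\frac1{s_{i_{a+1}}}\Big).$$
Post the price $\pi_a-C_{i_a}\ge0$ on machine $i_a$, and do not offer the other machines. These prices do not depend on the job's report.

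A job of true size $p$ has total cost $\kappa_a=\pi_a+p/s_{i_a}$ on machine $i_a$, and
$$\kappa_{a+1}-\kappa_a=(\xi_a-p)\Big(\frac1{s_{i_a}}-\frac1{s_{i_{a+1}}}\Big).$$
This difference is at most zero when $\xi_a\le p$ and at least zero when $\xi_a\ge p$. The cost is therefore minimized on the machine whose interval contains $p$, which is the machine the job gets by reporting truthfully.

The mechanism is thus two-sided truthful and runs in polynomial time. Together with Section 5, this proves Theorem 1. ∎

## References

[1] N. Andelman, Y. Azar and M. Sorani. Truthful approximation mechanisms for scheduling selfish related machines. *Theory of Computing Systems* 40:423–436, 2007.

[2] A. Archer and É. Tardos. Truthful mechanisms for one-parameter agents. *FOCS 2001*, 482–491.

[3] J. Aspnes, Y. Azar, A. Fiat, S. Plotkin and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. *Journal of the ACM* 44(3):486–504, 1997.

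[4] V. Auletta, R. De Prisco, P. Penna and G. Persiano. On designing truthful mechanisms for online scheduling. *Theoretical Computer Science* 410(36):3348–3356, 2009.

[5] T. Chen and J. Xiao. Improved bounds for online makespan scheduling on related machines. arXiv:2611.38415, 2026.

[6] M. Feldman, A. Fiat and A. Roytman. Makespan minimization via posted prices. *EC 2017*, 405–422.

[7] S. Im, N. Kell, D. Panigrahi and M. Shadloo. Online load balancing on related machines. *STOC 2018*, 30–43.

[8] B. Li, M. Li and X. Wu. Well-behaved online load balancing against strategic jobs. *Journal of Scheduling* 26(5):443–455, 2023.

[9] W. Wang, C. Xu and Y. Zhang. Online selfish load balancing. arXiv:2412.20711, 2024.
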